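\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{co}[te]{Corollary}
\newtheorem{qu}[te]{Question}
\newtheorem{lemme}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[te]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[te]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\C}{\mathcal{C}_n}
\newcommand{\G}{\mathcal{G}}

\title{Simple sharply 2-transitive groups with simple transitive extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct simple sharply 2-transitive groups that have simple point stabilizers and are themselves the point stabilizers of simple sharply 3-transitive groups. All three groups can be taken finitely generated with property (T). More generally, for $n=2$ and $n=3$, we determine exactly which group actions embed into an infinite sharply $n$-transitive action in which the pointwise stabilizer of every set of fewer than $n$ points is simple.
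\end{abstract}

\maketitle

\section{Introduction}

An action of a group on a set with at least $n$ points is \emph{sharply $n$-transitive} if it is free and transitive on the $n$-tuples of distinct points. The stabilizer of a point then acts sharply $(n-1)$-transitively on the other points, and the whole group is called a \emph{transitive extension} of this stabilizer. By a theorem of Tits \cite{Tits}, infinite sharply $n$-transitive groups exist only for $n\leq 3$. The longest possible chain of stabilizers is therefore $\Gamma>\Gamma_x>\Gamma_{x,y}$, and the classical example is
\[\mathrm{PGL}_2(K)>K\rtimes K^{\ast}>K^{\ast}\]
for a field $K$. A sharply 2-transitive group is called \emph{split} if, like $K\rtimes K^{\ast}$, it has a non-trivial abelian normal subgroup. A sharply 3-transitive group is split if its point stabilizers are.

\smallskip

Non-split sharply 2-transitive groups were discovered by Rips, Segev and Tent \cite{RST} (see also \cite{TZ}). Their examples have \emph{characteristic 2}, which means that involutions fix no point. Examples in characteristic 0 and in large prime characteristic followed in \cite{RT} and \cite{AAT,Ame}. Answering a question of Peter Neumann, Andr\'e and Tent \cite{AT} proved that simple sharply 2-transitive groups exist. In fact, they embedded every sharply 2-transitive group of characteristic 0 into a simple one of the same cardinality, in which each element is a product of four involutions. Andr\'e and Guirardel \cite{AG} then obtained simple examples in characteristic 0 that are finitely generated and have Kazhdan's property (T).

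\smallskip

Less is known for $n=3$. The first non-split sharply 3-transitive groups are due to Tent \cite{T3}. Finitely presented ones were found by de la Nuez Gonz\'alez and Sullivan \cite{NS}, and subgroups of $\mathrm{SL}_4(\mathbb{Z})$ by Amelio and Andr\'e \cite{AA}. To our knowledge, no simple non-split example was known: as observed in \cite[Section 1]{AT}, the known simple sharply 3-transitive groups were essentially the groups $\mathrm{PSL}_2(K)$ over fields in which every element is a square. This suggests a stronger form of Neumann's question.

\begin{qu}
Can a simple sharply 2-transitive group have a transitive extension?
\end{qu}

We show that it can, and that the whole chain of stabilizers can be simple.

\begin{te}\label{existence}
There exists an infinite sharply 3-transitive group $\Gamma$ such that, for any two distinct points $x,y$, the groups $\Gamma$, $\Gamma_x$ and $\Gamma_{x,y}$ are finitely generated, simple, and have property (T).
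\end{te}

This is a special case of an embedding theorem whose hypotheses are necessary as well as sufficient. An \emph{embedding} of an action $G\curvearrowright X$ into an action $\Gamma\curvearrowright\Omega$ is an injective homomorphism $G\to\Gamma$ together with an equivariant injection $X\to\Omega$. We call a sharply $n$-transitive action on an infinite set \emph{totally simple} if the pointwise stabilizer of every set of fewer than $n$ points, the empty set included, is simple.

\begin{te}\label{main}
Let $n\in\{2,3\}$. An action $G\curvearrowright X$ embeds into a totally simple sharply $n$-transitive action $\Gamma\curvearrowright\Omega$ if and only if the following conditions hold:
\begin{enumerate}
\item every non-trivial element of $G$ fixes fewer than $n$ points;
\item every element of $G$ of prime order $p\leq n$ fixes at most $n-p$ points.
\end{enumerate}
In this case one can require that $|\Gamma|=\max(|G|,|X|,\aleph_0)$, and that every element of the stabilizer $H$ of $n-2$ points is a product of at most three involutions of $H$.
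\end{te}

\begin{rque}
The number three is optimal. Indeed $H$ is sharply 2-transitive, and in such a group a product of two distinct involutions has no fixed point.
\end{rque}

\begin{te}\label{mainfg}
Let $G\curvearrowright X$ satisfy conditions (1) and (2), with $G$ and $X$ countable. Then it embeds into a totally simple sharply $n$-transitive action in which the pointwise stabilizer of every set of fewer than $n$ points has property (T) and is generated by three elements.
\end{te}

For sharply 2-transitive groups, these results take the following form.

\begin{co}\label{coro}
Let $G$ be a sharply 2-transitive group of characteristic 2. Its action embeds into a totally simple sharply 2-transitive action. It embeds into the point stabilizer of a totally simple sharply 3-transitive action if and only if $G$ has no element of order 3. If $G$ is countable, the simple groups involved can be chosen finitely generated with property (T).
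\end{co}

\begin{rque}
Free actions satisfy (1) and (2). Hence, for $n=2$ and for $n=3$, every group is a subgroup of a simple sharply $n$-transitive group, and every countable group is a subgroup of a finitely generated one. A countable group has only countably many finitely generated subgroups, so there are $2^{\aleph_0}$ pairwise non-isomorphic groups as in Theorem \ref{existence}.
\end{rque}

All our actions have characteristic 2. Total simplicity forces this, because in any other characteristic the stabilizer of $n-1$ points has a central involution. Thus a sharply 2-transitive group of characteristic 0 embeds into our groups as an abstract group, but not together with its action as it does in \cite{AT}. We have not been able to decide what happens in characteristic 0 if $\Gamma_{x,y}$ is not required to be simple.

\begin{qu}
Is there a simple sharply 2-transitive group of characteristic 0 with a transitive extension?
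\end{qu}

Let us describe the construction. Instead of working with the sharply 2-transitive group, we work with the smallest group of the chain, namely the stabilizer $A$ of $n-1$ points. In the non-split case, simplicity and property (T) pass from $A$ to the larger stabilizers (Lemma \ref{simple}). Transitivity is obtained by HNN extensions over finite groups. This step is a version, in the language of trees, of the constructions of \cite{RST,TZ,T3}, where hypotheses like (1) and (2) already appear. Further HNN extensions, whose stable letters lie in $A$, make $A$ simple as in the classical argument of Higman, Neumann and Neumann \cite{HNN}. This gives Theorem \ref{main}.

For finite generation we alternate HNN extensions with small cancellation quotients, following \cite{Osin} and \cite{AG}. The difficulty is that our relators must lie in $A$. Each of them fixes $n-1$ points, so it has no small cancellation with respect to the point stabilizers, and one must prove that the quotient action is still sharp. To do so, we represent each point by a quasi-convex subset of a hyperbolic space, in such a way that any $n$ of these subsets have bounded overlap. The axis of a relator runs along exactly $n-1$ of them. We show that this picture survives in the quotient, and that fixed points in the quotient can be lifted. The argument uses the cone-off construction of Delzant--Gromov and Coulon \cite{DG,Cou}, and it is close in spirit to the study of quasi-convex subgroups under Dehn filling in \cite{AGM}.

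\section{Preliminaries}

\subsection{Sharply 2- and 3-transitive groups}

Throughout the paper $n\in\{2,3\}$. Our actions come with a set $B=\{b_1,\dots,b_n\}$ of $n$ base points. We write $B_0=\{b_1,\dots,b_{n-1}\}$, we denote by $A$ the pointwise stabilizer of $B_0$, and we denote by $H$ the pointwise stabilizer of $\{b_1,\dots,b_{n-2}\}$. For $n=2$, $H$ is the whole group.

Suppose that $\Gamma$ acts sharply $n$-transitively on an infinite set. Then $H$ is sharply 2-transitive, with infinite point stabilizer $A$. This stabilizer contains at most one involution \cite[Corollary 3.2]{Tsurvey}, which is then central. So if $A$ is simple, it contains no involution.

The next argument is of the kind used in the theory of KT-fields, see \cite{Kerby}.

\begin{lemme}\label{necessary}
Let $\Gamma$ act sharply $n$-transitively on an infinite set, with $A$ simple. Then the action satisfies conditions (1) and (2) of Theorem \ref{main}.
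\end{lemme}

\begin{proof}
Condition (1) is clear, and (2) holds for $p=2$ since $A$ has no involution. Let $n=3$ and suppose that an element $c$ of order 3 has a fixed point. For $x\notin\Fix(c)$, the setwise stabilizer of $\{x,cx,c^2x\}$ is a symmetric group $S_3$. It contains an involution $\tau_x$ that fixes $x$ and inverts $c$. This involution preserves $\Fix(c)$ and has no fixed point other than $x$. Hence $\Fix(c)$ consists of two points, which are exchanged by $\tau_x$. We may assume that they are $b_1$ and $b_2$.

Taking $x=b_3$, we see that the unique element $\tau$ that exchanges $b_1,b_2$ and fixes $b_3$ inverts every element of order 3 of $A$. If $c,d$ are two such elements, then $\tau$ inverts $c$, $d$ and $dcd^{-1}$, whence $d^{-1}c^{-1}d=dc^{-1}d^{-1}$. So $d^2$, and therefore $d$, commutes with $c$. The elements of order 3 thus generate a non-trivial abelian normal subgroup of the infinite simple group $A$, which is impossible.
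\end{proof}

\begin{lemme}\label{simple}
Let $\Gamma$ act sharply $n$-transitively on an infinite set. Suppose that $A$ is simple and that $H$ contains two involutions that do not commute. Then the action is totally simple. If moreover $A$ is 2-generated and has property (T), then $H$ and $\Gamma$ are 3-generated and have property (T).
\end{lemme}

\begin{proof}
A non-trivial normal subgroup $N$ of a 2-transitive group is transitive. If the point stabilizer is simple, $N$ is therefore either the whole group or regular. In the second case, the action of the point stabilizer on the other points is isomorphic to its action by conjugation on $N\setminus\{1\}$.

Suppose that $H$ has a regular normal subgroup $N$. Since $H/N\simeq A$ has no involution, all the involutions of $H$ lie in $N$. As $A$ is transitive on $N\setminus\{1\}$, the group $N$ has exponent 2 and is abelian, contrary to our assumption. So $H$ is simple.

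Let $n=3$ and suppose that $\Gamma$ has a regular normal subgroup $N$. Then $H$ acts 2-transitively on $N\setminus\{1\}$ by automorphisms. The stabilizer of $u$ fixes $u^{-1}$, so $N$ has exponent 2. An involution of $H$ that exchanges two elements $u,v$ then fixes $uv\neq1$, so it is conjugate into $A$. This is a contradiction, and $\Gamma$ is simple.

For the last assertion, write $H=A\cup A\varphi A$ with $\varphi\in H\setminus A$. If $H$ acts by affine isometries on a Hilbert space, then $A$ fixes a vector, and the $H$-orbit of this vector is bounded. So $H$ fixes a vector, and it has property (T) by the Delorme--Guichardet theorem \cite[Theorem 2.12.4]{BHV}. For $n=3$, the same argument passes from $H$ to $\Gamma$. Finally $H=\langle A,\varphi\rangle$. If $n=3$ and $c$ permutes $B$ cyclically, then $\langle A,c\rangle$ contains $A$ and the stabilizer of $(b_1,b_3)$. Point stabilizers of 2-transitive groups are maximal, so $\langle A,c\rangle$ contains $H$ and hence equals $\Gamma$.
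\end{proof}

\subsection{Groups acting on hyperbolic spaces}

The rest of this section is needed only for Theorem \ref{mainfg}. We work with hyperbolic length spaces, for which we refer to \cite{CDP} and \cite[Section 2]{Cou}. By a \emph{geodesic} we mean a path whose length exceeds the distance between its endpoints by at most 1. We write $Z^{+r}$ for the closed $r$-neighbourhood of a subset $Z$, and $\|g\|$ for the stable translation length of an isometry $g$. A subset $Z$ is \emph{$\alpha$-quasi-convex} if $d(v,Z)\leq (z,z')_v+\alpha$ for all points $v$ and all $z,z'\in Z$, where $(z,z')_v$ is the Gromov product.

We use freely the stability of quasi-geodesics and of local quasi-geodesics. In particular, the image of a coarsely Lipschitz coarse retraction is undistorted and hence quasi-convex, with a constant that depends only on the given constants. We also need the following standard facts.

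\begin{lemme}\label{hyp}
For all $\delta,\alpha$ there is $r_0\geq1$ such that the following hold for every $\alpha$-quasi-convex subset $Z$ of a $\delta$-hyperbolic length space.
\begin{enumerate}
\item[(a)] If a geodesic has its endpoints in $Z^{+r}$, then its points at distance at least $r+r_0$ from both endpoints lie in $Z^{+r_0}$.
\item[(b)] Let $g$ be an isometry preserving $Z$, and suppose that $d(v,Z)\geq d(v,gv)+R+r_0$ for some point $v$ and some $R\geq0$. Then there are points $a\in Z$ and $a'$, both moved by at most $r_0$ by $g$, with $d(a,a')\leq R$ and $d(a',Z)\geq R-r_0$.
\item[(c)] An isometry with bounded orbits moves some point by at most $r_0$.
\end{enumerate}
\end{lemme}

In (b), one takes for $a$ a projection of $v$ to $Z$, and for $a'$ the point at length $R$ along a geodesic from $a$ to $v$. The hypothesis forces the projections $a$ and $ga$ of $v$ and $gv$ to be close.

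\subsection{Small cancellation}\label{sc}

Let $G$ act on a $\delta$-hyperbolic length space $(S,d)$ and let $w\in G$ be loxodromic. The \emph{cylinder} $Y$ of $w$ is a $\langle w\rangle$-invariant, strongly quasi-convex thickening of its axis \cite[Section 2]{Cou}. Its Hausdorff distance to a quasi-geodesic joining the endpoints of $w$ is bounded in terms of $\delta$ and the quasi-geodesic constants.

The \emph{cone-off} $(\dot S,\dot d)$ of radius $\rho$ is obtained by attaching a hyperbolic cone of radius $\rho$ along each translate of $Y$ \cite[Sections 4 and 5]{Cou}. It is a length space on which $G$ acts, and $\dot S\setminus S$ is the disjoint union of the open cones. Every point of a cone lies on a radial segment of length $\rho$ from the base to the apex, and this segment realizes its distances to $S$ and to the apex. For $v,v'\in S$ one has $\dot d(v,v')\leq d(v,v')$, and
\begin{equation}\label{compare}
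d(v,v')\leq\pi\sinh\bigl(\dot d(v,v')/2\bigr)\qquad\text{whenever }\dot d(v,v')<2\rho.
\end{equation}

Let $K$ be the normal closure of $w$ in $G$, and let $(\bar S,\bar d)$ be the quotient $\dot S/K$. The following is a special case of the small cancellation theorem of \cite[Propositions 3.15 and 6.7]{Cou}; see also the formulation in \cite[Theorem 4.12]{CSW}.

\begin{te}\label{SC}
There are universal constants $\delta_0,\delta_1,\Delta_0,\rho_0>0$ with the following property. Suppose that $\delta\leq\delta_0$, $\rho\geq\rho_0$, $\|w\|\geq10\pi\sinh\rho$, and $\diam(Y^{+5\delta}\cap gY^{+5\delta})\leq\Delta_0$ for all $g\notin\langle w\rangle$. Then $\dot S$ and $\bar S$ are $\delta_1$-hyperbolic length spaces. Moreover, if $v\in\dot S$ is at distance $r$ from the set of apices, then $\dot d(v,kv)\geq\min(2r,\rho/5)$ for all $k\in K\setminus\{1\}$.
\end{te}

Under these hypotheses the stabilizer of $Y$, and thus of the corresponding apex, is $\langle w\rangle$.

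\section{Two classes of actions}

\begin{de}
The class $\C$ consists of the actions that satisfy conditions (1) and (2) of Theorem \ref{main}.
\end{de}

For example, the action of the symmetric group $\Sigma=\mathrm{Sym}(B)$ on $B$ is in $\C$. Condition (2) is used through the following observation.

\begin{lemme}\label{finite}
Let $G\curvearrowright X$ be in $\C$, and let $g\neq1$ preserve a set $D$ of $n$ points. Then $\Fix(g)\subset D$.
\end{lemme}

\begin{proof}
By (1), the stabilizer of $D$ acts faithfully on $D$. Since $n\leq3$, the element $g$ has prime order $p\leq n$ and acts on $D$ as a $p$-cycle. It fixes $n-p$ points of $D$, and no others by (2).
\end{proof}

The second class adds the geometry needed for taking quotients. It depends on a fixed action $G_0\curvearrowright X_0$ in $\C$ that contains $\Sigma\curvearrowright B$, with $G_0$ and $X_0$ countable.

\begin{de}\label{geom}
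Let $G\curvearrowright X$ be an action in $\C$ that contains $G_0\curvearrowright X_0$, with $G$ and $X$ countable, and with two marked elements $f,h\in A$ such that $h\notin\langle f\rangle$. Put $I=X\sqcup G/\langle f\rangle$. A subset of $I$ is \emph{critical} if it consists of $n$ distinct points of $X$, or of two distinct cosets.

The action belongs to the class $\G$ if $G$ acts by isometries on a hyperbolic length space $S$ with a base point $o$, and there are a constant $C\geq2$ and non-empty uniformly quasi-convex subsets $(S_\xi)_{\xi\in I}$, with $S_{g\xi}=gS_\xi$ and $S_{\langle f\rangle}=\langle f\rangle o$, such that the following hold.
\begin{enumerate}
\item[(G1)] The element $f$ is loxodromic, the orbit $G_0o$ is bounded, and the distances $d(o,S_x)$ for $x\in X_0$ are bounded.
\item[(G2)] If $\Theta\subset I$ is critical and $r\geq0$, then $\diam\bigcap_{\xi\in\Theta}S_\xi^{+r}\leq C(r+1)$.
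\item[(G3)] If $g\neq1$ fixes $x\in X$, then $d(v,S_x)\leq C(d(v,gv)+1)$ for all $v\in S$.
\end{enumerate}
\end{de}

\begin{rque}\label{bounded}
By (G2), an element that fixes a critical set pointwise has bounded orbits in $S$. As $f$ is loxodromic, it follows that only the identity fixes two distinct cosets. In other words, $\langle f\rangle$ is malnormal. Note also that (G2) and (G3) remain true, with the same $C$, if the metric is multiplied by a factor $\lambda\leq1$.
\end{rque}

\section{Stability under extensions and quotients}

We state here the operations that preserve our two classes. The proofs of Propositions \ref{glue} to \ref{quotient} are postponed to Section \ref{proofs}.

\subsection{HNN extensions and free products}

Let $G\curvearrowright X$ be an action and let $\alpha\colon E\to E'$ be an isomorphism between subgroups of $G$. Let $D,D'\subset X$ be invariant under $E$ and $E'$ respectively, and let $\beta\colon D\to D'$ be a bijection with $\beta(ex)=\alpha(e)\beta(x)$. The \emph{HNN extension} of the action is the action of
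\[G_1=\langle G,t\mid tet^{-1}=\alpha(e),\ e\in E\rangle\]
on the quotient $X_1$ of the induced set $G_1\times_GX$ by the relations $(gt,x)\sim(g,\beta(x))$, for $g\in G_1$ and $x\in D$. We call it \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(i)] Non-trivial elements of $E$ have all their fixed points in $D$, and non-trivial elements of $E'$ have all their fixed points in $D'$.
\item[(ii)] Either $|D|<n$, or else $|D|=n$, the group $E$ is the full setwise stabilizer of $D$, and $D'$ is not a $G$-translate of $D$.
\end{enumerate}

Similarly, let $G\curvearrowright X$ and $G'\curvearrowright X'$ be two actions, and let $\beta$ be a bijection from a subset $D\subset X$ to a subset of $X'$. Their \emph{free product along $\beta$} is the action of $G_1=G\ast G'$ on the quotient $X_1$ of $(G_1\times_GX)\sqcup(G_1\times_{G'}X')$ by the relations $(g,x)\sim(g,\beta(x))$. It is \emph{admissible} if $|D|<n$.

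\begin{prop}\label{glue}
Admissible HNN extensions and admissible free products of actions in $\C$ are in $\C$. The original actions embed into the new one, and their non-trivial elements acquire no new fixed points.
\end{prop}

Here is the basic example. Suppose that $G\curvearrowright X$ is in $\C$ and contains $\Sigma\curvearrowright B$. Let $D$ be a set of $n$ points that is not a translate of $B$, and let $E$ be its setwise stabilizer. Any bijection $\beta\colon D\to B$ induces an embedding $\alpha\colon E\to\Sigma$. The resulting HNN extension is admissible by Lemma \ref{finite}, and it satisfies $tD=B$. We say that it \emph{joins $D$ to $B$}.

\begin{prop}\label{gluegeom}
The class $\G$ is preserved by joining a set of $n$ points to $B$. It also contains the following action. Let $Q$ be a non-elementary torsion-free hyperbolic group acting trivially on $B_0$, let $f$ generate a maximal cyclic subgroup of $Q$, let $h\in Q\setminus\langle f\rangle$, and form the free product of $G_0\curvearrowright X_0$ and $Q\curvearrowright B_0$ along the identity of $B_0$.
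\end{prop}

\subsection{Quotients}

The next proposition is the main step towards Theorem \ref{mainfg}. Relators of this shape are classical in small cancellation theory over hyperbolic groups, see \cite{Ols,Osin}.

\begin{prop}\label{quotient}
Let $G\curvearrowright X$ be in $\G$. For every sufficiently large $m$ and all $g_1,\dots,g_m\in A\setminus\langle f\rangle$, there are integers $k_1,\dots,k_m$ with sum 1 and with the following property. If $K$ is the normal closure in $G$ of
\[w=g_1f^{k_1}g_2f^{k_2}\cdots g_mf^{k_m},\]
then $G_0\curvearrowright X_0$ embeds into $G/K\curvearrowright X/K$, and this action, marked by the images of $f$ and $h$, is in $\G$.
\end{prop}

\subsection{Direct limits}

The class $\C$ is closed under direct limits, even when the maps are not injective. Indeed, a violation of (1) or (2) in the limit involves finitely many equalities and inequalities, and these already hold at some stage.

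\section{Totally simple sharply 2- and 3-transitive groups}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (1) and (2) pass to embedded actions, so they are necessary by Lemma \ref{necessary}. Conversely, let $G\curvearrowright X$ be in $\C$ and put $\kappa=\max(|G|,|X|,\aleph_0)$. After taking a free product along the empty set, we may assume that the action contains $\Sigma\curvearrowright B$. By Proposition \ref{glue}, each of the following four operations embeds such an action into another one in $\C$.

\smallskip

\emph{First operation.} Join a given set of $n$ points to $B$, unless it is already a translate of $B$.

\emph{Second operation.} Take the HNN extension with $E=E'=1$ and with $\beta$ the identity of $B_0$. The new group is $G\ast\langle t\rangle$, and $t\in A$.

\emph{Third operation.} Given $a,a'\in A$ of infinite order, take $E=\langle a\rangle$, $\alpha(a)=a'$, and $\beta$ the identity of $B_0$. Non-trivial elements of $A$ fix exactly $B_0$, so this extension is admissible. It makes $a$ and $a'$ conjugate in $A$.

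\emph{Fourth operation.} Given $g\in H$ of order $k$, with $3\leq k\leq\infty$, we make $g$ a product of three involutions of $H$. Consider the Fuchsian group
\[F=\langle i_1,i_2,i_3\mid i_1^2=i_2^2=i_3^2=(i_1i_2i_3)^k=1\rangle,\]
where the last relation is omitted if $k=\infty$. The element $g'=i_1i_2i_3$ has order $k$. The subgroup $\langle g'\rangle$ is malnormal, being the stabilizer of an elliptic or parabolic point. Every torsion element of $F$ is an involution or is conjugate into $\langle g'\rangle$.

Let $F$ act on a set consisting of $n-2$ global fixed points, to which we add $F/\langle g'\rangle$ if $g$ fixes $n-1$ points. This action is in $\C$, because $\langle g\rangle$ has no involution when $g$ fixes $n-1$ points, and has no element of order 3 when $n=3$. Form the free product that identifies the $n-2$ global fixed points with $b_1,\dots,b_{n-2}$, so that $F\leq H$.

Now $g$ and $g'$ have the same order and the same number of fixed points. A non-trivial power of an element of $H$ has at most one fixed point besides $b_1,\dots,b_{n-2}$, so it has the same fixed points as the element itself. Hence there is an admissible HNN extension with $\alpha(g)=g'$ and with $\beta\colon\Fix(g)\to\Fix(g')$ fixing $b_1,\dots,b_{n-2}$. In it, $g$ is conjugate to $g'$ by $t\in H$.

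\smallskip

Perform the second operation once, and the other three for all choices of data in the given action, taking unions at limit stages. This takes at most $\kappa$ steps. Repeat the whole procedure countably many times, and let $\Gamma\curvearrowright\Omega$ be the union. This action is in $\C$. Every set of $n$ points is a translate of $B$, and $\Sigma$ induces all permutations of $B$, so the action is sharply $n$-transitive. We have $|\Gamma|=|\Omega|=\kappa$, and every element of $H$ is a product of at most three involutions of $H$.

Let $a\in A\setminus\{1\}$, and let $t$ be the letter added by a later use of the second operation. Then $[a,t]$ has infinite order. By the third operation, the normal closure of $a$ in $A$ therefore contains all the elements of infinite order of $A$. These generate $A$, since any $a'\in A$ equals $(a't^{-1})t$ for a suitable letter $t$. So $A$ is simple. Finally, the transposition $\varphi=(b_{n-1}\,b_n)\in\Sigma$ and its conjugate $t\varphi t^{-1}$ are involutions of $H$ that do not commute. By Lemma \ref{simple}, the action is totally simple.
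\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfg}]
By the previous proof, the given action embeds into a countably infinite sharply $n$-transitive action $G_0\curvearrowright X_0$ in $\C$, in which $H$ contains two involutions that do not commute. We use this action to define $\G$. Let $Q$ be a non-elementary torsion-free hyperbolic group with property (T), for instance a torsion-free uniform lattice in $\mathrm{Sp}(2,1)$. We start from the action of $G_0\ast Q$ given by Proposition \ref{gluegeom}, in which $f,h\in Q\leq A$.

Proposition \ref{quotient} allows us to achieve each of the following while staying in $\G$.
\begin{enumerate}
\item[(a)] \emph{The element $h$ lies in the normal closure of $f$ in $A$.} Take $m$ odd and $g_i\in\{h,h^{-1}\}$ with $g_1\cdots g_m=h$.
\item[(b)] \emph{A given $a\in A$ lies in $\langle f,h\rangle$.} If $a\notin\langle f\rangle$, take $g_1=a$ and $g_2=\dots=g_m=h$.
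\item[(c)] \emph{The element $f$ lies in the normal closure in $A$ of a given $a\in A\setminus\{1\}$.} Since $\langle f\rangle$ is malnormal, one of $a$ and $hah^{-1}$ lies outside $\langle f\rangle$. Take all the $g_i$ equal to this element, and recall that $\sum k_i=1$.
\end{enumerate}

We build a sequence of actions in $\G$, beginning with (a). Each action in the sequence has countably many sets $D$ of $n$ points and countably many elements $a\in A$. By a diagonal enumeration, we arrange for each of them to be treated at some later stage, as follows. If the image of $D$ still has $n$ points and is not a translate of $B$, we join it to $B$. To the image of $a$ we apply (b), and then (c) if this image is still non-trivial.

Let $\Gamma\curvearrowright\Omega$ be the direct limit. It is in $\C$, and it contains $G_0\curvearrowright X_0$ because every stage does. Every set of $n$ points is a translate of $B$, so the action is sharply $n$-transitive. An element of $\Gamma$ that fixes $B_0$ pointwise comes from an element that does so at some stage. By (b), we get $A=\langle f,h\rangle$. Thus $A$ is the image of $Q$ and has property (T). By (c) and (a), a non-trivial normal subgroup of $A$ contains $f$ and $h$, so $A$ is simple. Lemma \ref{simple} completes the proof.
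\end{proof}

\begin{proof}[Proof of Theorem \ref{existence} and Corollary \ref{coro}]
Theorem \ref{existence} is Theorem \ref{mainfg} for $n=3$, applied to the trivial group. If $G\curvearrowright X$ is sharply 2-transitive of characteristic 2, then it is in $\mathcal{C}_2$. The action on $X\sqcup\{\infty\}$, where $\infty$ is a global fixed point, is in $\mathcal{C}_3$ exactly when $G$ has no element of order 3. The corollary follows from Theorems \ref{main} and \ref{mainfg}.
\end{proof}

\section{Proof of Propositions \ref{glue} to \ref{quotient}}\label{proofs}

\subsection{Trees of actions}

Consider an admissible HNN extension or free product, with Bass--Serre tree $T$ (see \cite{Serre}). The set $X_1$ is obtained from copies $X_u$ of the original sets, one for each vertex $u$ of $T$, by gluing adjacent copies along translates of $\beta$. In the HNN case, the edge $gE$ has origin $gG$ and terminus $gt^{-1}G$. It identifies the translate $gD$ of $D$ in the first copy with a translate of $D'$ in the second.

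Since $T$ is a tree, each $X_u$ embeds into $X_1$, and for every $x\in X_1$ the vertices $u$ with $x\in X_u$ form a subtree $T_x$. For an edge $e$ with endpoints $u,u'$, the intersection $X_e=X_u\cap X_{u'}$ is the glued subset, and $e$ lies in $T_x$ if and only if $x\in X_e$.

\begin{lemme}\label{tree}
The following hold.
\begin{enumerate}
\item[(a)] If $\Theta\subset X_1$ has $n$ elements, then $\bigcap_{x\in\Theta}T_x$ is empty or has diameter at most 2.
\item[(b)] If $g\neq1$ fixes a vertex $u$ of $T$, then $\Fix(g)\subset X_u$.
\item[(c)] If $g$ is hyperbolic in $T$ and fixes $x\in X_1$, then the axis of $g$ lies in $T_x$.
\end{enumerate}
\end{lemme}

\begin{proof}
(a) Suppose that the intersection contains an edge $e$. Then we are in the HNN case with $|D|=n$, and $X_e=\Theta$. Let $u$ be the origin of $e$. No other edge $e'$ with origin $u$ has $X_{e'}=\Theta$, because $E$ is the full stabilizer of $D$. No edge with terminus $u$ has this property either, because $D'$ is not a translate of $D$. So every edge of the intersection has an endpoint that is a leaf of the intersection, which proves (a).

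(b) Let $gx=x$. The subtree $T_x$ is $g$-invariant, so $g$ fixes the shortest path from $u$ to $T_x$. Suppose that this path is not a single vertex, and let $e$ be its last edge. In the free product case this contradicts $g\neq1$. In the HNN case, condition (i) at the last vertex gives $x\in X_e$, although $e$ is not in $T_x$. Hence $u\in T_x$.

(c) A non-empty $g$-invariant subtree contains the axis of $g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{glue}]
By (a) and (c), a hyperbolic element fixes fewer than $n$ points. Every other non-trivial element, in particular every element of prime order, fixes a vertex $u$. By (b) all its fixed points lie in $X_u$, where conditions (1) and (2) hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gluegeom}]
We first prepare the vertex spaces. When $D$ is joined to $B$, the groups $E$ and $E'$ are finite. For each coset $gE$, add to $S$ a new point, joined to the points of $gEo$ by segments of length $1+\diam(Eo)$. Do the same for $E'$. The original space is isometrically embedded and coarsely dense in the new one, so we may assume that $E$ fixes a point $p\in S$ and that $E'$ fixes a point $p'\in S$. After replacing the sets $S_x$, $x\in X$, by neighbourhoods of a fixed radius, we may also assume that $p\in S_x$ for $x\in D$ and $p'\in S_x$ for $x\in B$. These changes only affect the constants.

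For the free product $G_0\ast Q$, let $G_0$ act on a one-point space $\{p\}$, let $Q$ act on a Cayley graph with base point $p'=o$, and in both cases let every $S_x$ be the whole space. Then (G3), and (G2) for sets of points, hold trivially in the two vertex spaces. Condition (G2) for the cosets of $\langle f\rangle$ in $Q$ holds because a maximal cyclic subgroup of a torsion-free hyperbolic group is quasi-convex and malnormal.

In both cases, let $S^1$ consist of a copy $S_u$ of the appropriate vertex space for each vertex $u$ of $T$, and of a segment of length 1 for each edge of $T$, joining the corresponding translates of $p$ and $p'$. This is a hyperbolic length space on which $G_1$ acts. The nearest point projection $\pi_u\colon S^1\to S_u$ is 1-Lipschitz and is constant on each branch attached to $S_u$.

For $x\in X_1$, let $S_x^1$ be the union of the sets $S_{u,x}\subset S_u$ associated with $x$, for $u\in T_x$, and of the segments given by the edges of $T_x$. By the choice of $p$ and $p'$, the endpoints of these segments lie in the sets $S_{u,x}$. So the sets $S_x^1$ are uniformly quasi-convex. Moreover, $\pi_u(S_x^1)$ equals $S_{u,x}$ if $u\in T_x$, and is a single point otherwise. Condition (G1) is clear.

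\smallskip

\emph{Condition (G2).} Let $\Theta$ be a set of $n$ points, and let $v,v'$ be within distance $r$ of $S_x^1$ for all $x\in\Theta$. For every vertex $u$, the description of $\pi_u(S_x^1)$ gives $d(\pi_uv,\pi_uv')\leq C(r+1)$. Suppose that the midpoint of a segment separates $v$ from $v'$ and is at distance greater than $r$ from both. Then it separates two points of each $S_x^1$, so the corresponding edge lies in every $T_x$, $x\in\Theta$. By Lemma \ref{tree}(a), there are at most two such segments. Therefore
\[d(v,v')\leq2(r+1)+2+3C(r+1).\]
Next, let $L=\langle f\rangle o\subset S_u$, and let $g\notin\langle f\rangle$. Points of $L^{+r}$ are within distance $r$ of their images under $\pi_u$. If $g$ fixes $u$ we use (G2) in $S_u$, and otherwise $\pi_u(gL)$ is a point. In both cases $\diam(L^{+r}\cap gL^{+r})\leq2r+C(r+1)$.

\smallskip

\emph{Condition (G3).} Let $g\neq1$ fix $x$. It suffices to consider a point $v$ in a vertex space. If $g$ is hyperbolic in $T$, any path from $v$ to $gv$ crosses a segment given by an edge of the axis. By Lemma \ref{tree}(c), we get $d(v,S_x^1)\leq d(v,gv)$. Otherwise, let $u$ be the vertex fixed by $g$ that is closest to the vertex space of $v$, and put $v'=\pi_uv$. Then $d(v,gv)=2d(v,v')+d(v',gv')$. By Lemma \ref{tree}(b) we have $x\in X_u$, so (G3) in $S_u$ gives
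\[d(v,S_x^1)\leq d(v,v')+C(d(v',gv')+1)\leq C(d(v,gv)+1).\qedhere\]
\end{proof}

\subsection{The relator}

Let $G\curvearrowright X$ be in $\G$, with $S$ $\delta$-hyperbolic. Fix $m\geq4$ and $g_1,\dots,g_m\in A\setminus\langle f\rangle$. Choose rational numbers $\theta_1,\dots,\theta_m$ with sum 0, whose absolute values are pairwise distinct and lie in the open interval $(1,2)$. For a positive common multiple $N$ of their denominators, put $k_1=N\theta_1+1$ and $k_i=N\theta_i$ for $i\geq2$. Let $w=g_1f^{k_1}\cdots g_mf^{k_m}$ and $\ell=N\|f\|$.

\begin{lemme}\label{relator}
If $N$ is large enough, then $\|w\|\geq m\ell$, and the cylinder $Y$ of $w$ has the following properties.
\begin{enumerate}
\item[(a)] If $\xi\in B_0$, then $Y\subset S_\xi^{+\ell}$.
\item[(b)] If $\xi\in I\setminus B_0$, then the projection of $Y$ to $S_\xi$ has diameter at most $10\ell$.
\item[(c)] If $g\notin\langle w\rangle$, then $\diam(Y^{+5\delta}\cap gY^{+5\delta})\leq10\ell$.
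\end{enumerate}
\end{lemme}

\begin{proof}
In this proof, \emph{bounded} means bounded independently of $N$. Extend the indices periodically to $\mathbb{Z}$, and define $u_j$ by $u_0=1$ and $u_j=u_{j-1}g_jf^{k_j}$, so that $u_{j+m}=wu_j$. Let $\sigma_j$ be a geodesic from $u_{j-1}g_jo$ to $u_jo$. Its length is $|\theta_j|\ell$ up to a bounded error. It lies in a bounded neighbourhood of $S_{\xi_j}$, where $\xi_j=u_j\langle f\rangle$; we say that $\sigma_j$ \emph{follows} $\xi_j$.

Since $g_j\notin\langle f\rangle$, consecutive segments follow different cosets, so they have bounded overlap by (G2). Join them by paths of bounded length. For large $N$ this gives a quasi-geodesic line $\gamma$ with bounded constants, and $\|w\|=\ell\sum|\theta_j|$ up to a bounded error. Hence $\|w\|\geq m\ell$, and $\gamma$ is at bounded Hausdorff distance from $Y$.

The line $\gamma$ lies in a bounded neighbourhood of the orbit $Ao$, and $A$ preserves $S_\xi$ for $\xi\in B_0$. This proves (a).

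If (b) fails, then a subpath of $\gamma$ of diameter $9\ell$ lies in a bounded neighbourhood of $S_\xi$. If $\xi\in X$, this contradicts (G2) for the critical set $B_0\cup\{\xi\}$. If $\xi$ is a coset, note that the subpath contains two consecutive segments $\sigma_j,\sigma_{j+1}$. Then (G2) gives $\xi_j=\xi=\xi_{j+1}$, which is again a contradiction.

For (c), suppose that the diameter exceeds $10\ell$ for some $g\in G$. Then $\gamma$ and $g\gamma$ stay boundedly close along a subpath of $\gamma$ of diameter $9\ell$. This subpath contains two consecutive segments $\sigma_j,\sigma_{j+1}$, and a further length $\ell$ on each side of them. Some $g\sigma_i$ runs along a definite fraction of $\sigma_j$, so $g\xi_i=\xi_j$ by (G2). Since consecutive segments follow different cosets, $\sigma_j$ has bounded overlap with $g\sigma_{i\pm1}$, and $g\sigma_i$ has bounded overlap with $\sigma_{j\pm1}$. So the endpoints of $\sigma_j$ and $g\sigma_i$ are boundedly close, and $\bigl||\theta_i|-|\theta_j|\bigr|\,\ell$ is bounded. For large $N$ this forces $i\equiv j \pmod m$.

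After multiplying $g$ on the right by a power of $w$, we may assume that $i=j$. The same argument matches $\sigma_{j+1}$ with $g\sigma_{j+1}$ or with $g\sigma_{j-1}$, and the second option is excluded by the lengths. Thus $g$ fixes both $\xi_j$ and $\xi_{j+1}$, and $g=1$ by Remark \ref{bounded}. So the original element belongs to $\langle w\rangle$.
\end{proof}

\subsection{The quotient action}

\begin{proof}[Proof of Proposition \ref{quotient}]
We write $O(1)$ for a quantity bounded by a universal constant, and $O(C)$ for a quantity bounded by a universal multiple of the constant $C$ of Definition \ref{geom}. In particular these bounds do not depend on $\rho$.

We choose the parameters in the following order. Let $R$ be a sufficiently large universal multiple of $C$, let $\rho=\max(\rho_0,10^4R)$, and let $\varepsilon=\min(1,\Delta_0)$. Suppose that $m\geq100\pi\varepsilon^{-1}\sinh\rho$, and let $w$ be as in Lemma \ref{relator}. Multiply the metric of $S$ by $\varepsilon/(10\ell)$. This factor tends to 0 as $N$ grows, so for large $N$ the rescaled space has the following properties:
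\begin{itemize}
\item the hypotheses of Theorem \ref{SC} hold, and $S$ is 1-hyperbolic;
\item the sets $S_\xi$ are 1-quasi-convex, and (G2) and (G3) hold with the same $C$;
\item the point $o$ is moved by at most 1 by $h$ and by every element of $G_0$, and $d(o,S_x)\leq1$ for all $x\in X_0$.
\end{itemize}

We use the notation of Subsection \ref{sc}, and a bar denotes an image modulo $K$. Say that the cone over $gY$ \emph{belongs} to $\xi\in I$ if $\xi\in gB_0$. This is well defined, since the stabilizer $\langle w\rangle$ of $Y$ lies in $A$. Each cone belongs to exactly $n-1$ points and to no coset. If a cone belongs to $\xi$, then its base lies in $S_\xi^{+1}$ and the stabilizer of its apex fixes $\xi$. Otherwise, its base projects to a subset of $S_\xi$ of diameter $O(1)$.

Let $\dot S_\xi$ be the union of $S_\xi$ and of the cones that belong to $\xi$. Its image in $\bar S$ depends only on $\bar\xi\in I/K=X/K\sqcup\bar G/\langle\bar f\rangle$, and we denote it by $\bar S_{\bar\xi}$. We will check Definition \ref{geom} for the space $\bar S$ and these subsets.

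\smallskip

\emph{Step 1: $\dot S_\xi$ is $O(1)$-quasi-convex in $\dot S$.} Define $q\colon\dot S\to\dot S_\xi$ as follows. On $S$, it is a nearest point projection to $S_\xi$. On an open cone that belongs to $\xi$, it is the identity. On any other open cone it is constant, equal to the image of some point of the base. This map moves the points of $\dot S_\xi$ by $O(1)$.

We claim that $\dot d(qv,qv')=O(1)$ whenever $\dot d(v,v')\leq1$. This is clear if $v$ and $v'$ lie in the same open cone. Otherwise both are within distance 1 of $S$. Replacing them by their radial projections to $S$ changes their images by $O(1)$. By \eqref{compare} we then have $d(v,v')=O(1)$, and the claim follows because the projection to $S_\xi$ is coarsely Lipschitz on $S$. Hence $\dot S_\xi$ is $O(1)$-quasi-convex.

For $\xi=\langle f\rangle$, the same argument shows that $q$ is coarsely Lipschitz from $(\dot S,\dot d)$ to $(\langle f\rangle o,d)$. So $f$ is loxodromic on $\dot S$.

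\smallskip

\emph{Step 2: $\bar S_{\bar\xi}$ is $O(1)$-quasi-convex in $\bar S$.} Let $K_\xi$ be the stabilizer of $\xi$ in $K$. Given $v,v'\in\dot S_\xi$, choose $k\in K_\xi$ such that $\dot d(v,kv')$ is within 1 of its infimum over $K_\xi$, and let $\gamma$ be a geodesic from $v$ to $kv'$. We claim that every subpath of $\gamma$ of length $s\leq\rho/20$, from $a$ to $b$ say, satisfies $\bar d(\bar a,\bar b)\geq s-2$.

If not, there is $k'\in K$ with $\dot d(a,k'b)<s-2$. Then $k'\neq1$ and $\dot d(b,k'b)\leq\rho/10$. By Theorem \ref{SC}, $b$ is within $\rho/20$ of an apex $c$. Distinct apices are at least $2\rho$ apart, so $k'c=c$. By Step 1, $b$ is within $O(1)$ of $\dot S_\xi$, whereas the apex of a cone that does not belong to $\xi$ is at distance at least $\rho$ from $\dot S_\xi$. So the cone with apex $c$ belongs to $\xi$, and $k'\in K_\xi$. But then
\[\dot d(v,k'kv')\leq\dot d(v,a)+\dot d(a,k'b)+\dot d(b,kv')<\mathrm{length}(\gamma)-2\leq\dot d(v,kv')-1,\]
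contrary to the choice of $k$. This proves the claim.

Since $\rho$ is large compared with $\delta_1$, the image of $\gamma$ is a $(2,O(1))$-quasi-geodesic of $\bar S$. It stays within $O(1)$ of $\bar S_{\bar\xi}$. Hence $\bar S_{\bar\xi}$ is $O(1)$-quasi-convex, and
\begin{equation}\label{lift}
\inf_{k\in K_\xi}\dot d(v,kv')\leq2\bar d(\bar v,\bar v')+O(1)\qquad\text{for all }v,v'\in\dot S_\xi.
\end{equation}
No cone belongs to $\langle f\rangle$, so the proof of the claim applies to every geodesic between two points of $\langle f\rangle o$. Therefore $\bar f$ is loxodromic on $\bar S$. From now on, $r_0=O(1)$ denotes the constant of Lemma \ref{hyp} for $\bar S$ and the sets $\bar S_{\bar\xi}$.

\smallskip

\emph{Step 3: local lifting.} Let $v\in S$, and let $U_v$ be the open ball of radius $\rho/1000$ around $v$ in $\dot S$. Non-trivial elements of $K$ move $v$ by at least $\rho/5$. So $U_v$ maps isometrically onto the ball $\bar U_v$ of the same radius around $\bar v$. We claim that
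\begin{equation}\label{unique}
\text{if $\bar S_{\bar\xi}$ meets $\bar U_v$, then $\bar\xi$ has exactly one lift $\xi$ such that $\dot S_\xi$ meets $U_v$.}
\end{equation}
Existence is clear. Suppose that $a,b\in\dot S_\xi$ and $k\in K$ satisfy $a\in U_v$ and $kb\in U_v$. By \eqref{lift}, there is $k'\in K_\xi$ with $\dot d(a,k'b)\leq\rho/100$. Then $k'k^{-1}$ moves $v$ by less than $\rho/5$. So $k=k'$ and $k\xi=\xi$, which proves \eqref{unique}.

Taking $v=o$, we see that $G_0$ and $X_0$ embed into the quotient, and that the cosets $\langle f\rangle$ and $h\langle f\rangle$ remain distinct. Thus $\bar h\notin\langle\bar f\rangle$, and (G1) holds.

\smallskip

\emph{Step 4: condition (G2).} Let $\bar\Theta$ be critical. By Lemma \ref{hyp}(a), it suffices to show that no geodesic of length $4\rho$ lies within $r_0$ of every $\bar S_{\bar\xi}$, $\bar\xi\in\bar\Theta$. Suppose that there is one. The image of a cone has diameter at most $2\rho$, so this geodesic contains a point $\bar v$ with $v\in S$. It also contains a point $\bar v'$ at distance $R$ from $\bar v$. Lifting to $U_v$, we find a critical set $\Theta\subset I$ and a point $v'$ with $\dot d(v,v')=R$, such that $v$ and $v'$ are within $r_0$ of every $\dot S_\xi$, $\xi\in\Theta$.

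If $v'$ were at distance greater than $r_0$ from $S$, the cone containing it would belong to every element of $\Theta$. This is impossible since $\Theta$ is critical. So after moving $v'$ by at most $r_0$, we may assume that $v'\in S$. By radial projection and \eqref{compare}, a point of $S$ at $\dot d$-distance $O(1)$ from $\dot S_\xi$ is at $d$-distance $O(1)$ from $S_\xi$. Condition (G2) in $S$ now gives
\[R-r_0\leq d(v,v')=O(C),\]
contrary to the choice of $R$.

\smallskip

\emph{Step 5: lifting fixed points.} Suppose that $\bar g\neq1$ moves a point $\bar a\in\bar S$ by at most $r_0$. The stabilizer of each cone lies in $K$, so $\bar G$ permutes the images of the open cones freely. Hence $\bar a$ is within $r_0$ of a point $\bar v$ with $v\in S$. The element $\bar g$ has a lift $g$ with $\dot d(v,gv)\leq3r_0$, and this lift has two properties.
\begin{enumerate}
\item[(a)] If $\bar g$ fixes $\bar x\in X/K$ and $\bar d(\bar v,\bar S_{\bar x})\leq3R$, then $g$ fixes the lift $x$ given by \eqref{unique}. Indeed, $gx$ is also a lift of $\bar x$, and $\dot S_{gx}$ meets $U_v$.
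\item[(b)] If $\bar g$ has order $p\leq3$, then so does $g$. Indeed, $g^p\in K$ moves $v$ by $O(1)$.
\end{enumerate}

\smallskip

\emph{Step 6: condition (G3).} Let $\bar g\neq1$ fix $\bar x\in X/K$. We prove that
\begin{equation}\label{near}
\bar d(\bar b,\bar S_{\bar x})\leq\bar d(\bar b,\bar g\bar b)+2R\qquad\text{for all }\bar b\in\bar S.
\end{equation}
If this fails, Lemma \ref{hyp}(b) provides points $\bar a\in\bar S_{\bar x}$ and $\bar a'$, both moved by at most $r_0$, with $\bar d(\bar a,\bar a')\leq R$ and $\bar d(\bar a',\bar S_{\bar x})\geq R-r_0$. Applying Step 5 to $\bar a$, we get a point $v\in S$ and lifts $g$ and $x$ with $gx=x$.

As in Step 5, $\bar a'$ is within $r_0$ of the image of a point $v'\in S$, which we may take in $U_v$. The point $gv'$ also lies in $U_v$, so $\dot d(v',gv')=\bar d(\bar v',\bar g\bar v')\leq3r_0$. By \eqref{compare}, $d(v',gv')=O(1)$. Condition (G3) in $S$ then gives
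\[R-2r_0\leq\bar d(\bar v',\bar S_{\bar x})\leq d(v',S_x)=O(C),\]
contrary to the choice of $R$.

\smallskip

\emph{Step 7: the quotient action is in $\C$.} Let $\bar g\neq1$. If $\bar g$ has unbounded orbits in $\bar S$, then it has infinite order, and it fixes fewer than $n$ points by Step 4. Otherwise, by Lemma \ref{hyp}(c), it moves some point by at most $r_0$. Let $v$ and $g$ be given by Step 5. By \eqref{near}, every fixed point $\bar x$ of $\bar g$ satisfies $\bar d(\bar v,\bar S_{\bar x})\leq3R$, so it lifts to a fixed point of $g$. Thus $|\Fix(\bar g)|\leq|\Fix(g)|$. Moreover $g\neq1$, and $g$ has the same order as $\bar g$ when this order is 2 or 3. Conditions (1) and (2) for $\bar g$ therefore follow from the same conditions for $g$.
\end{proof}

\end{document}
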